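# An additive criterion for separation and excision in functor homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djament and Touzé proved that restriction along the diagonal preserves Ext and Tor between bifunctors that are antipolynomial in one variable and polynomial in the other. We give a necessary and sufficient condition for this separation property, for any classes of functors with suitable closure properties. The condition involves only Hom, and Ext between *additive* functors. It holds over any commutative ring, in any number of variables and in any range of degrees. In particular, such a class is separated from the polynomial functors exactly when it contains no nonzero additive functor. We deduce the criterion from a comparison theorem for restriction along an arbitrary additive functor, which also gives a necessary and sufficient condition for polynomial excision.

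## 1. Introduction

Let $k$ be a commutative ring and let $\mathcal A,\mathcal B$ be small additive categories. Write $\mathcal F(\mathcal A)$ for the category of all functors from $\mathcal A$ to $k$-modules, and $\operatorname{Ext}_{\mathcal A}$, $\operatorname{Tor}^{\mathcal A}$ for Ext and Tor computed there. Write $\operatorname{Add}(\mathcal A)$ for the category of additive functors to abelian groups. Every $F\in\mathcal F(\mathcal A)$ splits naturally as $F(0)\oplus\bar F$, where $\bar F$ is *reduced*, meaning $\bar F(0)=0$. Let $\Delta:\mathcal A\to\mathcal A^r$ be the diagonal.

### Previous results

A functor is *polynomial* if its cross-effects vanish from some order on. It is *antipolynomial* if it factors through an additive quotient of $\mathcal A$ whose Hom groups are finite of order invertible in $k$. These two classes are the ingredients of the Steinberg decomposition of Djament, Touzé and Vespa [DTV].

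The separation theorem of Djament and Touzé ([DT25, Theorem 1], first in [DT21a]) states that
$$\operatorname{Ext}^*_{\mathcal A^2}(B,C)\xrightarrow{\ \cong\ }\operatorname{Ext}^*_{\mathcal A}(\Delta^*B,\Delta^*C),$$
and likewise for Tor, when $B$ and $C$ are antipolynomial in the first variable and polynomial in the second. To my knowledge this is the strongest previous separation theorem for arbitrary $\mathcal A$.

For an additive functor $\phi:\mathcal A\to\mathcal B$ with $\phi^*$ fully faithful, [DT25, Theorem 3.4] determines when $\phi^*$ preserves Ext between *all* functors. For a quotient functor $\phi$, [DT25, Theorem 4.3] gives a sufficient condition for $\phi^*$ to preserve Ext with polynomial second argument. Ext between many polynomial functors is computed in [DT21a] in characteristic zero and for $\mathbb F_p$-linear $\mathcal A$. Decompositions along the primes of a commutative ring, and some cohomological aspects, are studied in [DT24].

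### New results

Define the *shifts* and the *double* of a functor by
$$\tau_zF(x)=F(z\oplus x),\qquad \delta F(x)=F(x\oplus x).$$

**Definition.** A full subcategory of $\mathcal F(\mathcal A)$ is *admissible* if it is closed under limits, colimits, shifts and doubling. An *admissible class* is a union of admissible subcategories that includes the constant functors.

The functors of degree at most $d$ form an admissible subcategory. So do the functors that factor through a given additive quotient. Hence the polynomial functors and the antipolynomial functors form admissible classes. Every functor lies in a smallest admissible subcategory.

A functor on $\mathcal A^r$ has *type* $(\mathcal X_1,\dots,\mathcal X_r)$ if fixing all variables but the $i$-th always gives a functor in $\mathcal X_i$.

**Theorem A (separation).** *Let $\mathcal X_1,\dots,\mathcal X_r$ be admissible classes in $\mathcal F(\mathcal A)$, and let $0\le n\le\infty$. The following are equivalent.*

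1. *For all $B,C$ of type $(\mathcal X_1,\dots,\mathcal X_r)$ and all $q\le n$, the restriction map $\operatorname{Ext}^q_{\mathcal A^r}(B,C)\to\operatorname{Ext}^q_{\mathcal A}(\Delta^*B,\Delta^*C)$ is bijective.*
2. *For all $i\ne j$:*
   - *(a) $\operatorname{Hom}(\bar X,\bar Y)=0$ for all $X\in\mathcal X_i$ and $Y\in\mathcal X_j$;*
   - *(b) $\operatorname{Ext}^q_{\mathcal A}(X,Y)=0$ for all $q\le n$ and all **additive** $X\in\mathcal X_i$ and $Y\in\mathcal X_j$.*

*If $\mathcal X_i$ or $\mathcal X_j$ consists of polynomial functors, then (a) follows from (b).*

We call the classes *separated* if this holds with $n=\infty$. The following is immediate.

**Corollary B.** *An admissible class is separated from the polynomial functors if and only if it contains no nonzero additive functor. A class with this property is separated from another admissible class if and only if (a) holds in both directions.*

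No nonzero additive functor is antipolynomial, so this contains the theorem of Djament and Touzé. It also identifies the largest admissible class that can replace the antipolynomial functors. This is the union $\mathcal N$ of all admissible subcategories without nonzero additive functors. For $k=\mathbb C$, for instance, $\mathcal N$ contains every functor to Banach spaces and contractions (§6).

Theorem A also separates polynomial functors from one another. Let $k$ be an algebraically closed field. Let $\Pi$ be the set of isomorphism classes of simple additive functors in $\mathcal F(\mathcal A)$ with finite-dimensional values. Write $\pi^{(j)}$ for the $j$-th Frobenius twist, with $\pi^{(j)}=\pi$ in characteristic zero. Call a functor *built on* $\Pi'\subset\Pi$ if it is a subquotient of a finite sum of finite tensor products of members of $\Pi'$.

**Corollary C.** *Let $\Pi_1,\dots,\Pi_r\subset\Pi$ be stable under Frobenius twist. Assume that $\operatorname{Ext}^*_{\mathcal A}(\pi,\rho)=0$ whenever $\pi\in\Pi_i$, $\rho\in\Pi_j$ and $i\ne j$. Let $F_0,G_0$ be antipolynomial with finite-dimensional values, and let $F_i,G_i$ be built on $\Pi_i$ for $1\le i\le r$. Then*
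$$\operatorname{Ext}^*_{\mathcal A}\Big(\bigotimes_i F_i,\bigotimes_i G_i\Big)\cong\operatorname{Ext}^*_{\mathcal A^{r+1}}(F_0\boxtimes\dots\boxtimes F_r,\;G_0\boxtimes\dots\boxtimes G_r),$$
$$\operatorname{Tor}_*^{\mathcal A}\Big(\bigotimes_i G_i^\vee,\bigotimes_i F_i\Big)\cong\bigotimes_i\operatorname{Tor}_*^{\mathcal A}(G_i^\vee,F_i).$$
*Here $\boxtimes$ is the external tensor product and $\vee$ is the linear dual.*

By [DTV, Théorèmes 3 and 4], every simple functor with finite-dimensional values is the tensor product of an antipolynomial functor and of functors each built on one member of $\Pi$. So Corollary C applies to any two such simple functors, once their factors are grouped by the equivalence relation on $\Pi$ generated by twisting and by nonvanishing of $\operatorname{Ext}^*$. No hypothesis on $\mathcal A$ is needed.

The main step is the following theorem. Call a graded map *$n$-connected* if it is bijective in degrees $<n$ and injective in degree $n$.

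**Theorem D (comparison).** *Let $\phi:\mathcal A\to\mathcal B$ be any additive functor, let $\mathcal X,\mathcal Y\subset\mathcal F(\mathcal B)$ be admissible subcategories, and let $0\le n\le\infty$. Consider*
$$\operatorname{res}:\operatorname{Ext}^*_{\mathcal B}(X,Y)\to\operatorname{Ext}^*_{\mathcal A}(\phi^*X,\phi^*Y),\qquad X\in\mathcal X,\ Y\in\mathcal Y.$$
*Assume one of the following:*

- *(H) $\operatorname{res}$ is bijective in degree $0$ for all such $X,Y$;*
- *(P) one of $\mathcal X,\mathcal Y$ consists of polynomial functors.*

*If $\operatorname{res}$ is $n$-connected whenever $X$ and $Y$ are additive, then it is $n$-connected for all $X\in\mathcal X$ and $Y\in\mathcal Y$.*

**Corollary E (excision).** *For any additive functor $\phi:\mathcal A\to\mathcal B$, the following are equivalent.*

1. *$\operatorname{res}$ is bijective for all additive $X,Y\in\mathcal F(\mathcal B)$.*
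2. *$\operatorname{res}$ is bijective for all $X$ and all polynomial $Y$.*
3. *For all $b,c\in\mathcal B$, composition induces an isomorphism*
$$\operatorname{Tor}_*^{\operatorname{Add}(\mathcal A)}\big(k\otimes_{\mathbb Z}\mathcal B(\phi-,c),\ \mathcal B(b,\phi-)\big)\cong k\otimes_{\mathbb Z}\mathcal B(b,c),$$
*where the right side is placed in degree $0$.*

*If $\phi^*$ is fully faithful, these conditions imply that $\operatorname{res}$ is bijective for all $X,Y$.*

The last sentence is essentially [DT25, Theorem 3.4]. The new point is that (3) is necessary and sufficient for polynomial excision, with no hypothesis on $\phi$.

**Tor versions.** Fix an injective cogenerator $J$ of $k$-modules and put $D=\operatorname{Hom}_k(-,J)$. The isomorphism $D\operatorname{Tor}_q(U,X)\cong\operatorname{Ext}^q(X,DU)$ commutes with restriction [DT25, Proposition 2.2]. So each Ext statement above gives the dual Tor statement, for every contravariant $U$ such that $DU$ is an allowed second argument.

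**Method.** We linearize simplicial resolutions and use the sum–diagonal adjunction, as in [DT25]. The new step concerns the first obstruction to Theorem D. We represent it by a Hopf module in a localized tensor category of bifunctors, and show that its module of indecomposables is biadditive and nonzero.

## 2. Preliminaries

### Additive parts

Let $i_1,i_2$ and $p_1,p_2$ be the injections and projections of $x\oplus x$. Put
$$\partial_F=F(i_1+i_2)-F(i_1)-F(i_2):F\to\delta F.$$
Then $F$ is additive if and only if $\partial_F=0$, and $\ker\partial_F$ is the largest additive subfunctor of $F$. Dually, the cokernel $F_{\rm add}$ of $F(p_1+p_2)-F(p_1)-F(p_2)$ is the largest additive quotient. An admissible subcategory containing $F$ contains both of these. It also contains the retract $\bar F$.

### Linearization

The functors $P^a=k[\mathcal A(a,-)]$ are projective generators, and $P^a\otimes P^{a'}=P^{a\oplus a'}$. Hence tensor products of projectives are projective. If $Q=\bigoplus_j\mathcal A(a_j,-)$, then
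$$k[Q]=\bigoplus_{T\text{ finite}}\ \bigotimes_{j\in T}\overline{P^{a_j}}$$
is projective.

The functor $k[-]$ preserves weak equivalences of simplicial sets. So a simplicial resolution $Q_\bullet\to A$ in $\operatorname{Add}(\mathcal A)$ by sums of representables gives a projective resolution $k[Q_\bullet]\to k[A]$. A natural map of sets between additive functors is automatically additive. Thus, for additive $Y\in\mathcal F(\mathcal A)$,
$$\operatorname{Ext}^*_{\mathcal A}(k[A],Y)\cong\operatorname{Ext}^*_{\operatorname{Add}(\mathcal A)}(A,Y),\tag{2.1}$$
compatibly with restriction along additive functors. This formula is known; compare [DT21b].

### A category of bifunctors

A full subcategory of a category $\mathcal F(\mathcal C)$ that is closed under limits and colimits is abelian. Its inclusion is exact and has a left adjoint, called the reflection [AR, Theorem 2.48].

Fix admissible subcategories $\mathcal X,\mathcal Y\subset\mathcal F(\mathcal B)$ and put $\mathcal C=\mathcal B^{\rm op}\times\mathcal B$. Let $\mathcal E\subset\mathcal F(\mathcal C)$ be the full subcategory of those $E$ with
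$$D\big(E(-,c)\big)\in\mathcal X\quad\text{and}\quad E(b,-)\in\mathcal Y\qquad\text{for all }b,c.$$
Write $[X,Y](b,c)=\operatorname{Hom}_k(X(b),Y(c))$.

**Lemma 1.**

1. *$\mathcal E$ is closed under limits, colimits, shifts, and doubling of either variable.*
2. *For $X\in\mathcal X$ and $Y\in\mathcal Y$, each bifunctor $(b,c)\mapsto\operatorname{Ext}^q_k(X(b),Y(c))$ lies in $\mathcal E$.*
3. *Every $E\in\mathcal E$ embeds in a product of bifunctors $[X,Y]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. If $E$ is biadditive, these $X,Y$ can be taken additive.*

*Proof.* The reflections of the $P^b$ in $\mathcal X$ represent the evaluations, so they are small projective generators of $\mathcal X$. By Morita theory there is a $k$-linear functor $k[\mathcal B]\to S$, bijective on objects, such that restriction identifies left $S$-modules with $\mathcal X$.

Full faithfulness of this restriction means that $S\otimes_{k[\mathcal B]}S\to S$ is bijective. This condition is left–right symmetric. So right $S$-modules form a full subcategory of $\mathcal F(\mathcal B^{\rm op})$, closed under limits and colimits. A functor $U$ belongs to it exactly when $U\to U\otimes_{k[\mathcal B]}S$ is bijective. Applying $D$, this says that $\operatorname{Hom}_{k[\mathcal B]}(S,DU)\to DU$ is bijective, that is, $DU\in\mathcal X$.

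Part (1) follows, since $D$ commutes with shifts and doubling. For (2), the functor $\operatorname{Ext}^q_k(X(-),Y(c))$ is a right $S$-module. In the other variable, use the same description of $\mathcal Y$ as a module category.

For (3), put $X_a=S(a,-)$ and $Y_a=E(a,-)$. The right action of $S$ defines a map
$$E\to\prod_a[X_a,Y_a],\qquad e\mapsto(s\mapsto es).$$
It is natural in $c$ because morphisms of functors between right $S$-modules are $S$-linear. It is injective because $s$ can be an identity. Suppose $E$ is biadditive. Then $Y_a$ is additive. The adjoint map $X_a\to\operatorname{Hom}_k(E(-,c),E(a,c))$ has additive target, so it factors through $(X_a)_{\rm add}\in\mathcal X$. ∎

### Homology in $\mathcal E$

Let $L:\mathcal F(\mathcal C)\to\mathcal E$ be the reflection. It preserves projectives, because the inclusion is exact.

The internal Hom from $P^z$ to $E$ is $\tau_zE$. Taking presentations, we see that the internal Hom from any functor to an object of $\mathcal E$ lies in $\mathcal E$. Under this hypothesis, Day's reflection theorem [Day] says that
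$$E\,\hat\otimes\,E'=L(E\otimes E')$$
is a closed symmetric monoidal structure on $\mathcal E$, and that $L$ is strong symmetric monoidal. In particular $\hat\otimes$ is right exact.

Let $U$ be a simplicial object of $\mathcal F(\mathcal C)$ whose values are free $k$-modules. We identify $U$ with its chain complex, so that $\operatorname{Ext}^*_{\mathcal C}(U,-)$ means hyper-Ext. Choose a projective resolution $\tilde U\to U$ and set
$$h_q(U)=H_q(L\tilde U)\in\mathcal E.$$
Thus $h_0(U)=L\pi_0U$. Call $U$ *$m$-connective* if $h_q(U)=0$ for $q<m$.

**Lemma 2.**

1. *$U$ is $m$-connective if and only if $\operatorname{Ext}^q_{\mathcal C}(U,E)=0$ for all $q<m$ and $E\in\mathcal E$. In that case $\operatorname{Ext}^m_{\mathcal C}(U,E)=\operatorname{Hom}(h_m(U),E)$ for $E\in\mathcal E$.*
2. *If $U$ is $m$-connective and $U'$ is $m'$-connective, then $U\otimes U'$ is $(m+m')$-connective, and*
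$$h_m(U)\,\hat\otimes\,h_{m'}(U')\cong h_{m+m'}(U\otimes U').$$
*These isomorphisms are natural, unital, associative and graded symmetric.*

*Proof.* The complex $L\tilde U$ consists of projectives of $\mathcal E$, and $\operatorname{Hom}(L\tilde U,E)$ computes $\operatorname{Ext}^*_{\mathcal C}(U,E)$. If $U$ is $m$-connective, then $L\tilde U$ is homotopy equivalent to a complex of projectives concentrated in degrees $\ge m$. This gives the vanishing and the formula in (1). The converse follows from the formula by induction on $m$.

By the Eilenberg–Zilber theorem, the shuffle map makes $\tilde U\otimes\tilde U'$ a projective resolution of $U\otimes U'$. Its reflection is $L\tilde U\,\hat\otimes\,L\tilde U'$. Replace the factors by complexes starting in degrees $m$ and $m'$, and use right exactness. This proves (2). The compatibilities are those of the shuffle map. ∎

## 3. Proof of Theorem D

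### Step 1. A model for restriction

For $A\in\operatorname{Add}(\mathcal A)$, let $Q_\bullet A\to A$ be the comonad resolution attached to the forgetful functor from $\operatorname{Add}(\mathcal A)$ to families of pointed sets. It is functorial in $A$, its terms are sums of representables, and $Q_\bullet0=0$. Put
$$Q(b)=Q_\bullet\,\mathcal B(b,\phi-),\qquad M(b,c)=\mathcal B(\phi-,c)\otimes_{\mathcal A}Q(b),$$
where $\otimes_{\mathcal A}$ is the tensor product of additive functors to abelian groups. Then $M$ is a functor from $\mathcal C$ to simplicial abelian groups. Composition gives an augmentation $M\to\mathcal B(-,-)$.

Let $M'$ be the direct sum of $\mathcal B(-,-)$ and the contractible simplicial cone on $M$. The augmentation factors as an injection $M\hookrightarrow M'$ followed by a weak equivalence. We record:

> (∗) $M$ and $M'$ vanish when either variable is $0$, and their homotopy groups are biadditive.

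Indeed $\pi_qM(b,c)=\operatorname{Tor}_q^{\operatorname{Add}(\mathcal A)}(\mathcal B(\phi-,c),\mathcal B(b,\phi-))$. The functor $M$ itself need not be additive in $b$.

Let $K\subset k[M]$ and $K'\subset k[M']$ be the augmentation ideals, and put
$$Z=k[M']/k[M]=K'/K.$$
All these objects have free values.

Take a projective resolution $P\to X$ and an injective resolution $Y\to I$ in $\mathcal F(\mathcal B)$. The adjunction
$$\operatorname{Hom}_{\mathcal C}(U,[P,I])=\operatorname{Hom}_{\mathcal B}(U\otimes_{k[\mathcal B]}P,\,I)$$
shows that $[P,I]$ is a complex of injectives. For $U=k[M']\simeq k[\mathcal B(-,-)]$, the displayed complex computes $\operatorname{Ext}^*_{\mathcal B}(X,Y)$.

Now take $U=k[M]$. The functor $k[M(b,-)]$ is the left Kan extension of $k[Q(b)]$ along $\phi$. Indeed, this identification is clear for representables, and it passes to their sums by filtered colimits. Hence $k[M]\otimes_{k[\mathcal B]}P$ is the Kan extension of $k[Q]\otimes_{k[\mathcal B]}P$. The latter is a complex of projectives that maps quasi-isomorphically to $\phi^*P$, so it resolves $\phi^*X$. Kan extension preserves projectives. Therefore the displayed complex computes $\operatorname{Ext}^*_{\mathcal A}(\phi^*X,\phi^*Y)$, and $M\to M'$ induces $\operatorname{res}$.

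Setting $R^q(X,Y)=\operatorname{Ext}^q_{\mathcal C}(Z,[P,I])$, we obtain a long exact sequence
$$\cdots\to R^q(X,Y)\to\operatorname{Ext}^q_{\mathcal B}(X,Y)\xrightarrow{\operatorname{res}}\operatorname{Ext}^q_{\mathcal A}(\phi^*X,\phi^*Y)\to R^{q+1}(X,Y)\to\cdots$$
So $\operatorname{res}$ is $n$-connected exactly when $R^q(X,Y)=0$ for all $q\le n$.

The values of $P$ are projective over $k$. Hence the cohomology of $[P,I]$ consists of the bifunctors $\operatorname{Ext}^t_k(X(-),Y(-))$, and there is a first-quadrant spectral sequence
$$\operatorname{Ext}^s_{\mathcal C}\big(Z,\operatorname{Ext}^t_k(X(-),Y(-))\big)\Longrightarrow R^{s+t}(X,Y).\tag{3.1}$$

### Step 2. The first obstruction

Suppose that the hypotheses of Theorem D hold and its conclusion fails. By (3.1) and Lemma 1(2), there is a least $m\le n$ such that $\operatorname{Ext}^m_{\mathcal C}(Z,-)$ is nonzero on $\mathcal E$. By Lemma 2, $Z$ is $m$-connective and
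$$W:=h_m(Z)\ne0.$$
Moreover (3.1) gives $R^m(X,Y)=\operatorname{Hom}(W,[X,Y])$. This vanishes for additive $X\in\mathcal X$ and $Y\in\mathcal Y$. By Lemma 1(3),
$$\operatorname{Hom}(W,E)=0\quad\text{for every biadditive }E\in\mathcal E.\tag{3.2}$$

Put $H=h_0(k[M])$, $H'=h_0(k[M'])$ and $H^+=h_0(K)$. Then $H\to H'$ is a morphism of Hopf algebras in $(\mathcal E,\hat\otimes)$, and $H^+$ is the augmentation ideal of $H$.

The formulas
$$[u]\cdot[v]=[u+v],\qquad [u]\mapsto[u]\otimes[u]\qquad(u\in M',\ v\in M)$$
make $Z$ a $k[M]$-module and a $k[M']$-comodule. The coaction is $k[M]$-linear for the diagonal action on $Z\otimes k[M']$. By Lemma 2(2), $W$ is an $H$-module and an $H'$-comodule, with the same compatibility. Define
$$V=\operatorname{coker}(W\,\hat\otimes\,H^+\to W).$$

### Step 3. $V$ is nonzero

*Assume (H).* The map $\operatorname{Hom}(H',E)\to\operatorname{Hom}(H,E)$ is bijective for $E=[X,Y]$, because it is $\operatorname{res}$ in degree $0$. By Lemma 1, every $E\in\mathcal E$ is the kernel of a map between products of such bifunctors. Hence $H\to H'$ is an isomorphism. Its cokernel $h_0(Z)$ is then zero, so $m\ge1$.

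Thus $W$ is a Hopf module over $H$. We use the argument of Larson and Sweedler [LS]. It involves only identities between structure maps, so it is valid in any symmetric monoidal category. Let $\sigma$ be the antipode and $\varepsilon$ the counit. In Sweedler notation, define $e:W\to W$ by $e(w)=w_0\,\sigma(w_1)$. Then
$$e(wh)=w_0h_1\,\sigma(h_2)\,\sigma(w_1)=\varepsilon(h)\,e(w),\qquad e(w_0)\,w_1=w.$$
By the first identity, $e$ factors through $V$. By the second, $e\ne0$. So $V\ne0$.

*Assume (P).* The degrees in the polynomial subcategory are bounded, because it is closed under direct sums. So all objects of $\mathcal E$ have degree at most some $d$ in one fixed variable. A tensor product of $d+1$ reduced functors has no nonzero map to a functor of degree $\le d$. This is Pirashvili's lemma; see [DT25, Proposition 4.2]. Consequently
$$(LU)^{\hat\otimes(d+1)}=0\quad\text{for every }U\in\mathcal F(\mathcal C)\text{ that is reduced in each variable.}\tag{3.3}$$
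By (∗) this applies to $H^+=L\pi_0K$. If $V=0$, iterating the action gives an epimorphism from $W\,\hat\otimes\,(H^+)^{\hat\otimes(d+1)}=0$ onto $W$, which is impossible. So again $V\ne0$.

### Step 4. If $m\ge1$, then $V$ is biadditive

Fix either variable, and let $\delta,\partial,i_j,p_j$ refer to it. We work in the derived category of $\mathcal F(\mathcal C)$, on which the exact functor $\delta$ acts.

Let $\xi:Z\to V[m]$ correspond under Lemma 2(1) to the projection $W\to V$. Let $\mu:Z\otimes K\to Z$ be the action. By Lemma 2 and the definition of $V$,
$$\xi\mu=0.\tag{3.4}$$

Put $\Theta=(K'\otimes K')/(K\otimes K)$. There is a short exact sequence
$$0\to(Z\otimes K)\oplus(K\otimes Z)\to\Theta\to Z\otimes Z\to0.\tag{3.5}$$
Write $\langle u\rangle=[u]-[0]$, and define linear maps
$$\alpha:Z\to\Theta,\quad\langle u\rangle\mapsto\langle u\rangle\otimes\langle u\rangle,\qquad\qquad\kappa:\Theta\to\delta Z,\quad s\otimes t\mapsto i_1(s)\,i_2(t).$$
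The last product is taken in the group algebra $k[\delta M']$. We have
$$\kappa\alpha\langle u\rangle=\langle i_1u+i_2u\rangle-\langle i_1u\rangle-\langle i_2u\rangle,$$
$$\partial_Z\langle u\rangle=\langle(i_1+i_2)u\rangle-\langle i_1u\rangle-\langle i_2u\rangle.$$

These two maps agree in the derived category. Indeed, by (∗) the map $(p_1,p_2):\delta M'\to M'\times M'$ is a weak equivalence, and likewise for $M$. It therefore induces a quasi-isomorphism
$$\delta Z\to k[M'\times M']/k[M\times M].$$
Again by (∗), $(p_1,p_2)$ sends both $i_1u+i_2u$ and $(i_1+i_2)u$ to $(u,u)$. So $\kappa\alpha$ and $\partial_Z$ have the same composite with this quasi-isomorphism.

The restriction of $\kappa$ to $Z\otimes K$ is $\delta(\mu)\circ(i_1\otimes i_2)$. By (3.4), $\delta(\xi)\kappa$ vanishes on $Z\otimes K$. By symmetry it vanishes on $K\otimes Z$. By (3.5), it therefore comes from $\operatorname{Ext}^m_{\mathcal C}(Z\otimes Z,\delta V)$. This group is zero, because $\delta V\in\mathcal E$, the object $Z\otimes Z$ is $2m$-connective, and $m<2m$. Hence
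$$\partial_V\,\xi=\delta(\xi)\,\partial_Z=\delta(\xi)\,\kappa\,\alpha=0.$$
By Lemma 2(1), the composite $W\twoheadrightarrow V\to\delta V$ is zero. So $\partial_V=0$, as claimed.

Thus for $m\ge1$, $V$ is a nonzero biadditive quotient of $W$ in $\mathcal E$. This contradicts (3.2).

### Step 5. The case $m=0$

By Step 3 this can occur only under (P). Let $N=\operatorname{coker}(\pi_0M\to\pi_0M')$, a biadditive functor, and let $\mathfrak n$ be the augmentation ideal of $k[N]$. The cokernel of $\pi_0Z\otimes\pi_0K\to\pi_0Z$ is $\mathfrak n$, so $V=L\mathfrak n$.

We have $V\ne0$, while $V^{\hat\otimes(d+1)}=0$ by (3.3). So the multiplication $V\hat\otimes V\to V$ is not onto. Its cokernel is $L(\mathfrak n/\mathfrak n^2)=L(k\otimes_{\mathbb Z}N)$. Hence there is a nonzero map from $k\otimes_{\mathbb Z}N$ to some $E\in\mathcal E$. It lands in the intersection of the kernels of the two maps $\partial_E$, one for each variable. This intersection is a biadditive object of $\mathcal E$, and it receives a nonzero map from $W$. This contradicts (3.2) and proves Theorem D. ∎

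## 4. Proof of Theorem A

**Orthogonality.** Fix $i\ne j$, and assume (b). Assume also that (a) holds, or that one of $\mathcal X_i,\mathcal X_j$ consists of polynomial functors. There is a natural splitting
$$\operatorname{Ext}^*_{\mathcal A}(X,Y)=\operatorname{Ext}^*_k(X(0),Y(0))\oplus\operatorname{Ext}^*_{\mathcal A}(\bar X,\bar Y).$$
Restriction along the additive functor $0\to\mathcal A$ is the first projection. Apply Theorem D to this functor and to admissible subcategories contained in $\mathcal X_i$ and $\mathcal X_j$. Here hypothesis (H) is condition (a). We obtain
$$\operatorname{Ext}^q_{\mathcal A}(\bar X,Y)=\operatorname{Ext}^q_{\mathcal A}(\bar X,\bar Y)=0\qquad(q\le n,\ X\in\mathcal X_i,\ Y\in\mathcal X_j).\tag{4.1}$$
The case $q=0$ proves the last sentence of the theorem.

**(2) ⇒ (1).** The sum functor $\Sigma:\mathcal A^r\to\mathcal A$ is adjoint to $\Delta$ on both sides, and precomposition is exact. Hence
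$$\operatorname{Ext}^*_{\mathcal A}(\Delta^*B,\Delta^*C)\cong\operatorname{Ext}^*_{\mathcal A^r}(\Sigma^*\Delta^*B,C).$$
Under this isomorphism, restriction is induced by the projection
$$B(s,\dots,s)\to B(x_1,\dots,x_r),\qquad s=x_1\oplus\dots\oplus x_r.\tag{4.2}$$

Introduce $r^2$ variables $x_{ij}$ and set
$$\tilde B=B\Big(\bigoplus_jx_{1j},\dots,\bigoplus_jx_{rj}\Big),\qquad\tilde C=C\Big(\bigoplus_ix_{i1},\dots,\bigoplus_ix_{ir}\Big).$$
Split $\tilde B$ into its constant and reduced parts in each off-diagonal variable. This gives $\tilde B=\bigoplus_T\tilde B_T$, where $T$ runs over the sets of off-diagonal positions. The summand $\tilde B_T$ is reduced in the variables of $T$, and $\tilde B_\varnothing=B(x_{11},\dots,x_{rr})$.

Let $\Delta':\mathcal A^r\to\mathcal A^{r^2}$ be the substitution $x_{ij}=x_j$. Then (4.2) is the projection of $\Delta'^*\tilde B$ onto $\Delta'^*\tilde B_\varnothing$. The sum–diagonal adjunction also gives
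$$\operatorname{Ext}^*_{\mathcal A^r}(\Delta'^*\tilde B_T,C)\cong\operatorname{Ext}^*_{\mathcal A^{r^2}}(\tilde B_T,\tilde C).$$
It remains to show that this vanishes in degrees $\le n$ when $T\ne\varnothing$.

Choose $(i,j)\in T$ and write $\mathcal A^{r^2}=\mathcal A\times\mathcal D$, with $x_{ij}$ as first variable. For $y,y'\in\mathcal D$, the functor $\tilde B_T(-,y)$ is a reduced summand of a shift of a member of $\mathcal X_i$. The functor $\tilde C(-,y')$ is a shift of a member of $\mathcal X_j$. By (4.1),
$$\operatorname{Ext}^q_{\mathcal A\times\mathcal D}\big(\tilde B_T(-,y)\boxtimes P^{y'},\tilde C\big)=\operatorname{Ext}^q_{\mathcal A}\big(\tilde B_T(-,y),\tilde C(-,y')\big)=0\qquad(q\le n).$$
The bar resolution of $\tilde B_T$ in the variable $\mathcal D$ consists of direct sums of functors $\tilde B_T(-,y)\boxtimes P^{y'}$. The required vanishing follows.

**(1) ⇒ (2).** Let $X\in\mathcal X_i$ and $Y\in\mathcal X_j$, with $i\ne j$. Take $B=\bar X(x_i)$ and $C=\bar Y(x_j)$. They have the required type, since the classes contain the constants. In the variable $x_i$, the functor $B$ is reduced and $C$ is constant. So $\operatorname{Ext}^*_{\mathcal A^r}(B,C)=0$. By (1), $\operatorname{Ext}^q_{\mathcal A}(\bar X,\bar Y)=0$ for $q\le n$, which gives (a) and (b). ∎

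## 5. Proofs of Corollaries C and E

We need a version of Artin's classical argument on additive functions.

**Lemma 3.** *Let $k$ be a field, $G$ an abelian group, and $v_1,\dots,v_s:G\to k$ linearly independent additive maps. Let $f\in k[t_1,\dots,t_s]$ be nonzero, with all exponents $<p$ if $k$ has characteristic $p>0$. Then the function $f(v_1,\dots,v_s)$ is nonzero.*

*Proof.* Take a counterexample $f$ of least degree $e$. Then $e\ge1$. Let $f_e$ be its top homogeneous part. For $g\in G$, the polynomial $f(t+v(g))-f(t)$ is a relation of smaller degree with the same bound on exponents, so it is zero. Its part of degree $e-1$ is $\sum_lv_l(g)\,\partial f_e/\partial t_l$. By linear independence, all partial derivatives of $f_e$ vanish. This is impossible in characteristic zero, and in characteristic $p$ it contradicts the bound on exponents. ∎

**Proof of Corollary C.** Let $\pi$ be a finite sum of members of $\Pi_i$, and let $d\ge0$. Let $\mathcal X(\pi,d)$ consist of the functors $F$ whose coefficient functions
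$$\mathcal A(x,y)\to k,\qquad f\mapsto\lambda(F(f)v)\qquad(v\in F(x),\ \lambda\in F(y)^\vee)$$
are all polynomials of degree $\le d$ in the matrix entries of $\pi(f)$.

For each $x,y$, these polynomials form a finite-dimensional space of functions. The condition therefore says that $F$ is killed by the annihilator of that space in $k[\mathcal A(x,y)]$. So it is preserved by subquotients, sums and products. It is also preserved by shifts and doubling, since the entries of $\pi(1\oplus f)$ and $\pi(f\oplus f)$ are affine functions of those of $\pi(f)$.

Thus $\mathcal X(\pi,d)$ is an admissible subcategory, and it consists of polynomial functors. The union $\mathcal X_i$ of these subcategories contains every functor built on $\Pi_i$. Let $\mathcal X_0$ be the class of antipolynomial functors. We check condition (b) for $\mathcal X_0,\dots,\mathcal X_r$.

Let $A\in\mathcal X(\pi,d)$ be additive, and let $w$ be one of its coefficient functions on $\mathcal A(x,y)$. Let $C_j$ be the span of the coefficient functions of $\pi,\pi^{(1)},\dots,\pi^{(j)}$. Choose a basis of $C_d$ adapted to $C_0\subset\dots\subset C_d$. Then $w$ is a polynomial of degree $\le d$ in the basis of $C_0$.

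In characteristic $p$, the $p$-th power of an element of $C_j$ lies in $C_{j+1}$. Replacing such a power by a linear expression lowers the degree of a monomial. After at most $d$ rounds of replacements, $w$ is a polynomial in the basis of $C_d$ with exponents $<p$. In every characteristic, since $w$ is additive, Lemma 3 now forces $w\in C_d$.

So $A$ is killed by the ideal $\mathfrak a$ of $k\otimes_{\mathbb Z}\mathcal A$ that annihilates the semisimple functor $\omega=\bigoplus_{j\le d}\pi^{(j)}$. Each representable functor of $(k\otimes_{\mathbb Z}\mathcal A)/\mathfrak a$ embeds in some $\operatorname{Hom}_k(\omega(x),\omega(-))$, which is a finite sum of copies of $\omega$. Hence $A$ is a finite sum of functors $\rho\otimes V$, with $\rho\in\Pi_i$ and $V$ a vector space.

Such a functor $\rho\otimes V$ is a sum of copies of $\rho$. It is also a retract of a product of copies of $\rho$, because $\rho$ has finite-dimensional values. So the hypothesis on the $\Pi_i$ gives (b). Each pair of distinct classes includes a polynomial one, so Theorem A gives the Ext formula. The Tor formula follows by duality and the Künneth formula. ∎

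**Proof of Corollary E.** Apply Theorem D(P) with $\mathcal X=\mathcal F(\mathcal B)$ and $\mathcal Y$ the functors of degree $\le d$. This gives (1) ⇔ (2). Theorem D(H) gives the last sentence.

Conditions (1) and (2) are then equivalent to the intermediate condition that $\operatorname{res}$ is bijective for all $X$ and all additive $Y$. By resolving $X$, it suffices to test this on $X=P^b$. By (2.1), $\operatorname{res}$ is then obtained by applying $\operatorname{Hom}(-,Y)$ to
$$k\otimes_{\mathbb Z}M(b,-)\to k\otimes_{\mathbb Z}\mathcal B(b,-)$$
and taking cohomology. This is a map between nonnegative complexes of projectives in the category of additive functors from $\mathcal B$ to $k$-modules. It induces isomorphisms for all $Y$ if and only if it is a quasi-isomorphism. That is condition (3). ∎

## 6. Using the criterion

### Reduction to ordinary module theory

The additive hypotheses of Theorems A and D can be checked in $\operatorname{Add}$. When $\mathcal A$ is the category of finitely generated projective modules over a ring, $\operatorname{Add}(\mathcal A)$ is a category of modules over that ring.

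**Proposition 4.** *Let $X,Y\in\mathcal F(\mathcal B)$ be additive. If*
$$\operatorname{Ext}^*_{\operatorname{Add}(\mathcal B)}(X,Y)\to\operatorname{Ext}^*_{\operatorname{Add}(\mathcal A)}(\phi^*X,\phi^*Y)$$
*is $n$-connected, then so is $\operatorname{res}$. The converse holds if $k$ is a quotient of $\mathbb Z$ or a subring of $\mathbb Q$.*

In particular, condition (b) of Theorem A follows from the same vanishing in $\operatorname{Add}(\mathcal A)$, and is equivalent to it for these $k$.

*Proof.* We use a resolution in the style of Mac Lane. On finitely generated free $k$-modules $V$, choose a projective resolution $G_\bullet(V)\to V$ of the inclusion functor by sums of functors $k[V^s]$. Take $G_0(V)=k[V]$, and let $G_1$ impose the relations $[u+v]-[u]-[v]$ and $[\lambda v]-\lambda[v]$.

The differentials are formal combinations of matrices, so the complex is defined for every $k$-module $V$. It is exact for free $V$ by filtered colimits. It is then exact for all $V$: apply it to a free simplicial resolution of $V$, and use that each $G_j$ preserves weak equivalences.

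For $A\in\operatorname{Add}(\mathcal B)$ put $T^q(A)=R^q(k[A],Y)$. By (2.1) and the five lemma, $T^q$ preserves finite direct sums, so it is additive. The hypothesis says that $T^q(X)=0$ for $q\le n$.

Suppose that $T^q(X)=0$ for $q<m$. The spectral sequence $R^q(G_j(X),Y)\Rightarrow R^{j+q}(X,Y)$ gives $R^q(X,Y)=0$ for $q<m$, and
$$R^m(X,Y)=\{t\in T^m(X):T^m(\lambda\cdot1_X)\,t=\lambda t\text{ for all }\lambda\in k\}.$$
If $k$ is a quotient of $\mathbb Z$ or a subring of $\mathbb Q$, an abelian group has at most one $k$-module structure, so this subgroup is all of $T^m(X)$. Both claims follow by induction on $m$. ∎

### Enlarging the antipolynomial class

Choose an integer $m_x$ for each object $x$ of $\mathcal A$. Consider the functors $F$ such that
$$F(1_z\oplus m_x1_{x^{\oplus s}})-m_x\quad\text{is invertible on }\overline{\tau_zF}(x^{\oplus s})$$
for all $x,z$ and all $s\ge1$. The condition is preserved by limits, colimits, shifts and doubling. For additive $F$ the operator is zero, which forces $F=0$. So all these functors lie in $\mathcal N$, and the separation theorem holds for them. Here are two families.

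* Let $F$ factor through an additive functor $\psi:\mathcal A\to\mathcal B$ with $k\otimes_{\mathbb Z}\mathcal B(b,b)=0$ for all $b$. No finiteness is assumed. If two rings have zero tensor product, some integer is zero in one and invertible in the other [DT25, Lemma 3.7]. Take for $m_x$ such an integer for $k$ and $\mathcal B(\psi x,\psi x)$.
* Let $k=\mathbb R$ or $\mathbb C$, and let $F$ take values in Banach spaces and linear maps of norm $\le1$. Take $m_x=2$ and use the Neumann series. Examples are $\ell^1(\mathcal A(a,-))$ and $\ell^\infty(\mathcal A(-,a))$.

When $\mathcal A$ is $\mathbb Q$-linear, every antipolynomial functor is constant, whereas the last two functors are nonconstant for every $a\neq0$.

### Enlarging the polynomial class

Let $\mathcal L$ consist of the functors $F$ such that $F(m1_x)$ is invertible for all $x$ and all integers $m\ge1$ invertible in $k$. This subcategory is admissible. For shifts, note that $m1_{z\oplus x}$ is the product of the commuting maps $m\oplus1$ and $1\oplus m$.

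If $T$ is reduced and antipolynomial, then for each $x$ there is such an $m$ with $T(m1_x)=0$. So (a) holds in both directions. By Corollary B, the antipolynomial functors are separated from all of $\mathcal L$. Over a field of characteristic $p$, this includes the generally nonpolynomial functors $k[\mathcal A(a,-)/p^s]$.

### Sharpness

*Condition (b) does not imply (a) in general.* Take $k=\mathbb Q$, and let $\mathcal X_1=\mathcal X_2$ be the antipolynomial functors on finitely generated free abelian groups. This also shows that Theorem D fails if both (H) and (P) are dropped.

*Condition (a) does not imply (b).* Take $k=\mathbb Q$, and let $\mathcal A$ be the finitely generated free modules over the upper triangular $2\times2$ rational matrices. Let $\mathcal X_1,\mathcal X_2$ be the functors that factor through the two diagonal quotients. Each object has an endomorphism equal to $1$ in one quotient and $0$ in the other, which gives (a). The nonsplit extension between the two simple modules violates (b) in degree $1$.

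*Closure under doubling cannot be dropped.* Take $k=\mathbb F_4$, let $\mathcal A$ be the finite-dimensional $k$-vector spaces, and let $\mathrm{Id}$ be the inclusion functor. Let $\mathcal X_1$ consist of the sums of copies of $k,\mathrm{Id},\Lambda^2$. Let $\mathcal X_2$ consist of the sums of copies of $k,\mathrm{Id}^{(1)}$. Both are closed under limits, colimits and shifts, and (a) holds. Condition (b) holds with $n=\infty$, because a scalar $\lambda\notin\mathbb F_2$ acts by $\lambda$ on $\mathrm{Id}$ and by $\lambda^2\ne\lambda$ on $\mathrm{Id}^{(1)}$. However, the extension
$$0\to\mathrm{Id}^{(1)}\to\operatorname{Sym}^2\to\Lambda^2\to0$$
does not split, since $\operatorname{Sym}^2$ is a quotient of $\mathrm{Id}\otimes\mathrm{Id}$ and so has no nonzero additive quotient. Thus separation fails in degree $1$.
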